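\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Notation}[subsection]{Notation}
\newtheorem{Convention}[subsection]{Convention}
\newtheorem{Construction}[subsection]{Construction}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem*{sTheorem}{Theorem}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sw}{\mathrm{sw}}
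\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\setlist[enumerate,1]{(1)}
\setlist{nosep}

\begin{document}
\numberwithin{equation}{subsection}
\title{Lefschetz characters of finite group actions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deligne and Lusztig showed that the Lefschetz numbers of a free action of a
finite group on a variety of characteristic $p$ form an integer-valued virtual
character supported on the $p$-elements. We prove the converse: every such
virtual character comes from a connected Galois cover of an open subset of the
plane. For arbitrary actions, we determine all relations among the Lefschetz
numbers of the fixed loci. The main tool is an induction theorem for Swan
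characters. As an application, we construct \'etale covers of affine spaces
with prescribed Lefschetz numbers, and in characteristic $2$ we determine
exactly which ones occur.
\end{abstract}

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$
be a finite group acting on a $k$-variety $X$. The \emph{Lefschetz character}
of $X$ is the virtual character
\[L_X(g)=\sum_i(-1)^i\Tr(g,H^i_c(X,\Q_\ell)),\qquad \ell\ne p.\]
Deligne and Lusztig \cite[Theorem 3.2, Proposition 3.3]{DL} proved that
$L_X(g)$ is an integer independent of $\ell$, and that $L_X(g)=L_{X^s}(u)$,
where $u$ and $s$ are the $p$-part and the prime-to-$p$ part of $g$. In
particular, if the action is free, then $L_X$ vanishes outside the elements of
$p$-power order.

If $p$ does not divide $|G|$, it follows that the Lefschetz characters are
exactly the virtual permutation characters, as in topology \cite{Verdier}.
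Tamely ramified covers behave in the same way by a theorem of Deligne
(\cite{Illusie}, see also \cite{IZ}). Wild actions do not. Serre \cite{Serre60}
found actions on supersingular elliptic curves whose Lefschetz characters
cannot be realized over $\Q$, and Fontaine \cite{Fontaine} studied the
rationality of Artin representations systematically. Further structure is
known in general: Rickard \cite{Rickard} showed that the cohomology is
computed by a complex of direct summands of permutation $\Z_\ell[G]$-modules.
These results give necessary conditions and examples. They leave the problem
of deciding which virtual characters are Lefschetz characters. We are not
aware of an earlier solution or of a conjectured answer.

In this article we solve the problem for every $G$ and every $p$. For free
actions the answer is the following (Theorem \ref{t.free}).

\begin{sTheorem}
Let $\theta$ be an integer-valued virtual character of $G$ vanishing outside
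the elements of $p$-power order. There exist a dense open subset
$U\subset\A^2$ and a connected Galois \'etale cover $X\to U$ of group $G$ such
that $L_X=\theta$.
\end{sTheorem}

Curves do not suffice (Remark \ref{r.curves}). For arbitrary actions it is
natural to prescribe the Lefschetz characters of all the fixed loci at once.
The relations of Deligne and Lusztig turn out to be the only ones (Theorem
\ref{t.all}).

\begin{sTheorem}
For every subgroup $H\subset G$, let $\theta_H$ be an integer-valued virtual
character of $N_G(H)/H$. There exists a $G$-variety $X$ with
$L_{X^H}=\theta_H$ for all $H$ if and only if the family $(\theta_H)$ is
invariant under conjugation and
\[\theta_H(g)=\theta_{H\langle s\rangle}(u)\]
for every $H$ and every $g\in N_G(H)$, with $p$-part $u$ and prime-to-$p$ part
$s$. One may take for $X$ a smooth projective variety with components of
dimension $\le 2$, or an open subset of a linear representation.
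\end{sTheorem}

It follows that the group of Lefschetz characters is generated by the
permutation characters and by characters induced from one further type of
subquotient: the quaternion group if $p=2$, and certain metacyclic groups if
$p$ is odd (Corollary \ref{c.gen}).

Both theorems rest on an induction theorem (Theorem \ref{t.swan}): the virtual
characters in the first theorem are the integral combinations of the regular
character and of induced Swan characters. The group-theoretic half of its
proof uses classical methods, namely Solomon's induction argument
\cite{Solomon} in the form given by Banaschewski \cite{Ban}, and Roquette's
analysis of $p$-groups \cite{Roquette}. For $p$-groups with $p$ odd, that half
is the theorem of Ritter and Segal (\cite{Ritter}, \cite{Segal}). The geometric
half uses Serre's example, Artin-Schreier-Witt curves, and the compatibility
of Swan characters of $p$-groups with inflation.

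Our application concerns Abhyankar's conjecture, proved by Raynaud
\cite{Raynaud}: the Galois groups of connected \'etale covers of $\A^1$ are the
quasi-$p$-groups, that is, the finite groups generated by their Sylow
$p$-subgroups. On affine spaces of higher dimension one can also prescribe the
Lefschetz numbers (special case of Theorem \ref{t.affine}).

\begin{sTheorem}
Assume $p=2$. A virtual character $\theta$ of $G$ is the Lefschetz character of
a connected Galois \'etale cover of some affine space if and only if $G$ is a
quasi-$2$-group, $\theta$ is integer-valued and vanishes outside the elements
of $2$-power order, and $\langle\theta,1\rangle=1$.
\end{sTheorem}

For odd $p$ our result on affine spaces is partial. It covers the characters
induced from integer-valued virtual characters of a Sylow $p$-subgroup, and we
do not know whether this restriction can be removed for all $G$ (Remark
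\ref{r.odd}).

Section \ref{s.1} contains the character theory. In Section \ref{s.2} we
realize the generators found there by curves and prove the induction theorem.
Free actions are treated in Section \ref{s.3}, arbitrary actions in Section
\ref{s.4}, and covers of affine spaces in Section \ref{s.5}.

\section{Virtual characters supported on $p$-elements}\label{s.1}
The purpose of this section is to find generators for the group of virtual
characters satisfying the conditions of Deligne and Lusztig for a free action
(Proposition \ref{p.gen}).

\begin{Convention}
We fix a prime $p$. Characters of finite groups are complex characters. We let
$r_G$ denote the regular character of $G$, and $\Ind$ and $\Inf$ induction and
inflation. A \emph{$p$-element} is an element of order $p^n$ for some
$n\ge0$. We let $Q_8$ denote the quaternion group of order $8$ and $\kappa$ its
irreducible character of degree~$2$. For a cyclic $p$-group, we let $\psi_i$
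denote the sum of its linear characters of order $p^i$.
\end{Convention}

\begin{Definition}
We let $I(G)$ denote the group of integer-valued virtual characters of $G$ that
vanish outside the $p$-elements.
\end{Definition}

The groups $I(G)$ are stable under restriction, induction, and multiplication
by integer-valued virtual characters.

\begin{Construction}\label{c.beta}
Let $H=Q\rtimes T$, where $Q$ is a nontrivial cyclic $p$-group and $T$ is a
cyclic $\ell$-group for a prime $\ell\neq p$. The group $T$ acts on $Q$ through
Teichm\"uller representatives. Thus its image in $\mathrm{Aut}(Q)$ has order $e$
dividing $p-1$, and this image permutes the nontrivial linear characters of $Q$
freely. We put
\[\beta_H=\tfrac1e\Ind_Q^H(r_Q-1).\]
This is the sum of the characters $\Ind_Q^H\lambda$, where $\lambda$ runs over
representatives of the $T$-orbits of nontrivial linear characters of $Q$. Hence
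$\beta_H\in I(H)$.
\end{Construction}

\begin{Definition}\label{d.basic}
The following elements of $I(G)$ are called \emph{basic}:
\begin{itemize}
\item[(a)] $\Ind_P^G1$, where $P\subset G$ is a $p$-subgroup;
\item[(b)] if $p=2$, $\Ind_P^G(\kappa\circ\pi)$, where $P\subset G$ is a
$2$-subgroup and $\pi\colon P\to Q_8$ is a surjective homomorphism;
\item[(c)] $\Ind_H^G\beta_H$, where $H\subset G$ is as in Construction
\ref{c.beta}.
\end{itemize}
\end{Definition}

Basic characters are stable under induction, and $r_G$ is of type (a). If
$e=1$, which is always the case for $p=2$, the character in (c) is a difference
of two characters of type (a).

\begin{Proposition}\label{p.gen}
The group $I(G)$ is generated by the basic characters.
\end{Proposition}

We first treat two classes of groups, and then reduce to them.

\begin{Lemma}\label{l.pgroup}
If $G$ is a $p$-group, then $I(G)$ is generated by the basic characters of
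types (a) and (b).
\end{Lemma}

\begin{proof}
We follow Roquette's method \cite{Roquette}. The group $I(G)$ is generated by
the sums $\tau(\chi)$ of the distinct Galois conjugates of the irreducible
characters $\chi$. We argue by induction on $|G|$, the case $G=1$ being
trivial. Among $p$-groups, types (a) and (b) are stable under inflation, so we
may assume that $\chi$ is faithful. Then the center of $G$ is cyclic. Let $Z$
be its subgroup of order $p$.

Suppose that $G$ has a noncyclic abelian normal subgroup. Then it has a normal
subgroup $E\simeq(\Z/p)^2$, and $E$ meets the center in $Z$. The centralizer
$C$ of $E$ has index $p$, and $G/C$ permutes the $p$ complements $A$ of $Z$ in
$E$ transitively. Let $V$ be a representation with character $\chi$. As $Z$
acts on $V$ through a nontrivial character, we have $V=\bigoplus_AV^A$. Thus
$\chi=\Ind_C^G\chi'$, where $\chi'$ is the character of $C$ on one of the spaces
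$V^A$. The formula $\chi'(c)=p^{-1}\sum_{a\in A}\chi(ca)$ shows that $\chi$ and
$\chi'$ have the same field of values. Hence $\tau(\chi)=\Ind_C^G\tau(\chi')$,
and the induction hypothesis applies.

Otherwise, by \cite[Chapter 5, Theorem 4.10]{Gorenstein}, either $G$ is cyclic,
or $p=2$ and $G$ is dihedral, semidihedral, or generalized quaternion. If $G$
is cyclic, then $\tau(\chi)=r_G-\Ind_Z^G1$. In the other cases, the irreducible
characters that are nontrivial on $Z$ are the characters induced from the
faithful linear characters of a cyclic subgroup of index $2$. They are Galois
conjugate, so their sum is $\tau(\chi)$. If $G$ is dihedral or semidihedral,
choose an involution $s$ outside this cyclic subgroup. The characters in
question have degree $2$ and vanish at $s$, so Frobenius reciprocity gives
\[\tau(\chi)=\Ind_{\langle s\rangle}^G1-\Ind_{Z\langle s\rangle}^G1.\]
If $G$ is generalized quaternion, each of them restricts to $\kappa$ on a
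subgroup $Q_8\supset Z$, and Frobenius reciprocity gives
$\tau(\chi)=\Ind_{Q_8}^G\kappa$.
\end{proof}

\begin{Lemma}\label{l.meta}
Proposition \ref{p.gen} holds for $G=P\rtimes R$, where $P$ is a cyclic
$p$-group and $R$ is an $\ell$-group for a prime $\ell\ne p$.
\end{Lemma}

\begin{proof}
Let $|P|=p^n$ and let $R_0$ be the kernel of the action of $R$ on $P$. The
group $R/R_0$ is cyclic of order $e$ dividing $p-1$, and it acts faithfully on
every nontrivial subgroup of $P$. Choose $t\in R$ whose image generates
$R/R_0$.

Let $\theta\in I(G)$. Since $\theta$ is supported on the normal subgroup $P$,
we have $\theta=|R|^{-1}\Ind_P^G(\theta|_P)$. Since $\theta|_P$ is
integer-valued, it follows that
\[\theta=\sum_{i=0}^nc_i\Ind_P^G\psi_i,\qquad c_i\in\Q.\]
We have $c_0=\langle\theta,1\rangle\in\Z$. For $i\geq1$, let $\lambda$ be a
linear character of $P$ of order $p^i$ and let
$\rho=\Ind_{P\times R_0}^G(\lambda\otimes1)$. Then $\rho|_P$ is a sum of $e$
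linear characters of order $p^i$, so that $ec_i=\langle\theta,\rho\rangle\in\Z$.
Thus $\theta$ is an integral combination of $\Ind_P^G\psi_0$ and of the
characters $e^{-1}\Ind_P^G\psi_i$, $i\ge1$.

For $1\le j\le n$, let $P_j\subset P$ be the subgroup of order $p^j$ and let
$H_j=P_j\rtimes\langle t\rangle$. Then
\[\Ind_{H_j}^G\beta_{H_j}=\tfrac1e\Ind_{P_j}^G(r_{P_j}-1)
=\sum_{i=n-j+1}^n\tfrac1e\Ind_P^G\psi_i.\]
Taking successive differences, we see that $e^{-1}\Ind_P^G\psi_i$ lies in the
group generated by the basic characters for $i\ge1$. So does
$\Ind_P^G\psi_0$, which is of type (a).
\end{proof}

The next lemma is a variant of Solomon's induction theorem (\cite{Solomon},
\cite{Ban}).

\begin{Lemma}\label{l.ind}
Let $\ell$ be a prime. If $\ell=p$, let $\cH$ be the set of $p$-subgroups of
$G$. If $\ell\ne p$, let $\cH$ be the set of subgroups of $G$ of the form
$P\rtimes R$, with $P$ a cyclic $p$-group and $R$ an $\ell$-group. There exists
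an integer $a$ prime to $\ell$ such that
\[aI(G)\subset\sum_{H\in\cH}\Ind_H^GI(H).\]
\end{Lemma}

\begin{proof}
For every $p$-element $g$, we choose $H_g\in\cH$ such that the permutation
character $\pi_g=\Ind_{H_g}^G1$ takes at $g$ a value prime to $\ell$. If
$\ell=p$, a Sylow $p$-subgroup has this property, since
$\pi_g(g)\equiv[G:H_g]\pmod p$. If $\ell\ne p$, let $P=\langle g\rangle$, let $R$
be a Sylow $\ell$-subgroup of $N_G(P)$, and put $H_g=PR$. As $P$ is the set of
$p$-elements of $H_g$, a coset $xH_g$ is fixed by $g$ if and only if
$x\in N_G(P)$. Thus $\pi_g(g)=[N_G(P):H_g]$ is prime to $\ell$.

Let $a=\prod_g\pi_g(g)$ and let $\theta\in I(G)$. The function
$\prod_g(\pi_g(g)-\pi_g)$ vanishes on every $p$-element, so its product with
$\theta$ is zero. Expanding this product expresses $a\theta$ as a sum of terms
$\pi_g\theta'$ with $\theta'\in I(G)$. Each of them equals
$\Ind_{H_g}^G(\theta'|_{H_g})$.
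\end{proof}

\begin{proof}[Proof of Proposition \ref{p.gen}]
By the three lemmas, for every prime $\ell$, the quotient of $I(G)$ by the
subgroup generated by the basic characters is annihilated by an integer prime
to $\ell$. Hence it is zero.
\end{proof}

\section{An induction theorem for Swan characters}\label{s.2}
We now show that the basic characters come from local fields of characteristic
$p$.

\begin{Convention}\label{c.var}
From now on, $k$ is an algebraically closed field of characteristic $p$. A
\emph{variety} is a reduced quasi-projective $k$-scheme, not necessarily
connected. We identify $\overline{\Q}_\ell$ with $\mathbb{C}$ for a prime
$\ell\ne p$, and we write $\chi_c$ for the Euler characteristic with compact
support. We use the following standard properties freely. The character $L_X$
is additive for $G$-stable stratifications and multiplicative for products. We
have $L_{G\times^HY}=\Ind_H^GL_Y$ and $\langle L_X,1\rangle=\chi_c(X/G)$. If
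$X\to U$ is a $G$-torsor and $\cF_\rho$ is the lisse sheaf on $U$ associated to
a representation $\rho$ of $G$, then
$\langle L_X,\rho\rangle=\chi_c(U,\cF_\rho)$.
\end{Convention}

\begin{Notation}\label{n.sw}
Let $\Gamma$ be the absolute Galois group of $k((z))$. For a continuous
homomorphism $\varphi\colon\Gamma\to G$, we let $\sw_\varphi$ denote the
character of $G$ induced from the Swan character of $\varphi(\Gamma)$
\cite[19.1]{SerreRep}. It is characterized by
\[\langle\sw_\varphi,\rho\rangle=\Sw(\rho\circ\varphi)\]
for all representations $\rho$ of $G$, where $\Sw$ is the Swan conductor. It
belongs to $I(G)$, it is zero if $\varphi$ is tame, and $\sw_\varphi(g)\le0$ for
$g\ne1$. We let $S(G)\subset I(G)$ denote the subgroup generated by $r_G$ and by
the characters $\sw_\varphi$. The groups $S(G)$ are stable under induction.
\end{Notation}

Let $C$ be a smooth curve with smooth compactification $\bar C$ and let $X\to C$
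be a $G$-torsor. For $x\in\bar C-C$, let $\sw_x$ be the character associated to
the local monodromy at $x$. The Grothendieck-Ogg-Shafarevich formula
\cite{GOS} reads
\begin{equation}\label{e.GOS}
L_X=\chi_c(C)\,r_G-\sum_{x\in\bar C-C}\sw_x.
\end{equation}
In particular, $L_X\in S(G)$. Conversely, by the theorem of Katz and Gabber
\cite[Theorem 1.4.1]{KatzLG}, every $\varphi$ is the local monodromy at $\infty$
of a $G$-torsor over $\Gm$ that is tame at $0$. We call it the
\emph{Katz-Gabber torsor} of $\varphi$. Its Lefschetz character is
$-\sw_\varphi$.

\begin{Lemma}\label{l.inf}
For every surjective homomorphism of $p$-groups $P\to\bar P$, inflation carries
$S(\bar P)$ into $S(P)$. In particular, $1\in S(P)$.
\end{Lemma}

\begin{proof}
We may assume that the kernel $Z$ is central of order $p$. Let
$\bar\varphi\colon\Gamma\to\bar P$ be a continuous homomorphism. Since
$H^2(\Gamma,\Z/p)=0$, it lifts to $\varphi_0\colon\Gamma\to P$. Let $u>0$ be an
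integer prime to $p$ and greater than all the upper ramification breaks of
$\varphi_0$. Let $\alpha\colon\Gamma\to Z\simeq\Z/p$ be the Artin-Schreier
character of $z^{-u}$, which has break $u$, and put $\varphi=\alpha\varphi_0$.

Let $\rho$ be an irreducible representation of $P$. If $\rho$ is trivial on $Z$,
then $\rho\circ\varphi=\rho\circ\varphi_0$. Otherwise $\rho\circ\varphi$ is the
twist of $\rho\circ\varphi_0$ by a character of break $u$. All its breaks are
then equal to $u$ \cite[Lemma 1.3]{KatzGKM}, so that
$\Sw(\rho\circ\varphi)=u\dim\rho$. Therefore
\[\sw_\varphi=\Inf\sw_{\bar\varphi}+u\,(r_P-\Inf r_{\bar P}).\]
Taking $\varphi_0$ trivial and $u=1$, we get $\Inf r_{\bar P}\in S(P)$. The
formula for general $\bar\varphi$ then gives $\Inf\sw_{\bar\varphi}\in S(P)$. The
last assertion is the case $\bar P=1$.
\end{proof}

\begin{Lemma}\label{l.quat}
If $p=2$, then $\kappa\in S(Q_8)$.
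\end{Lemma}

\begin{proof}
We use Serre's example \cite{Serre60}. Let $X$ be the affine curve
$y^2+y=x^3$, the complement of the origin in an elliptic curve. The
automorphisms
\[(x,y)\mapsto(x+a,\;y+a^2x+b),\qquad a,b\in\F_4,\quad b^2+b=a^3,\]
form a group of order $8$ acting freely on $X$. For $a\ne0$ the square of this
automorphism is $(x,y)\mapsto(x,y+1)$, so the group is $Q_8$. Its central
involution is the inversion of the elliptic curve, and acts by $-1$ on the
two-dimensional space $H^1_c(X,\Q_\ell)$. Hence $L_X=1-\kappa$. We conclude by
\eqref{e.GOS} and Lemma \ref{l.inf}.
\end{proof}

\begin{Lemma}\label{l.witt}
For $H=Q\rtimes T$ as in Construction \ref{c.beta}, we have $\beta_H\in S(H)$.
\end{Lemma}

\begin{proof}
Identify $Q$ with the group $W_n(\F_p)$ of Witt vectors of length $n$, and let
$[\,\cdot\,]$ denote Teichm\"uller representatives. A generator $t$ of $T$ acts
on $Q$ as multiplication by $[c]$, where $c\in\F_p^\times$ has order $e$. Write
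$|T|=eh$, and choose $\zeta\in k^\times$ of order $eh$ with $\zeta^h=c$. Consider
the smooth curve
\[X=\{(x,y)\in\Gm\times W_n\mid Fy-y=[x^h]\},\]
where $F$ raises the Witt coordinates to the $p$-th power. Let $Q$ act by
translation on $y$, and let $t$ act by $(x,y)\mapsto(\zeta x,[c]y)$. This
defines an action of $H$. It is free, because the elements outside $Q$ move $x$
and the nontrivial elements of $Q$ move $y$. Thus $L_X\in S(H)$, and in
particular $L_X$ is supported on $Q$.

The $Q$-torsor $X\to\Gm$ is unramified at $0$. Since $h$ is prime to $p$, a
character of $Q$ of order $p^i>1$ has Swan conductor $hp^{i-1}$ at $\infty$, by
the conductor formula for Artin-Schreier-Witt extensions \cite{Brylinski}.
Applying \eqref{e.GOS} to this torsor, we get
$L_X|_Q=-h\sum_{i=1}^np^{i-1}\psi_i$. As $L_X=(eh)^{-1}\Ind_Q^H(L_X|_Q)$, it
follows that
\[\beta_H=-L_X-\sum_{i=1}^n\frac{p^{i-1}-1}{e}\Ind_Q^H\psi_i.\]
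The coefficients are integers because $e$ divides $p-1$. Each $\psi_i$ is a
difference of two permutation characters of $Q$, and so belongs to $S(Q)$ by
Lemma \ref{l.inf} and stability under induction. Hence $\beta_H\in S(H)$.
\end{proof}

\begin{Theorem}\label{t.swan}
For every finite group $G$, we have $I(G)=S(G)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{p.gen}, it suffices to show that the basic characters lie in
$S(G)$. This follows from Lemma \ref{l.inf} for type (a), from Lemmas
\ref{l.inf} and \ref{l.quat} for type (b), and from Lemma \ref{l.witt} for type
(c).
\end{proof}

It follows that any divisibility property of Euler characteristics which holds
for all $G$-torsors over curves holds in every dimension.

\begin{Corollary}
Let $\rho$ be a virtual representation of $G$ and let $m$ be an integer. The
following are equivalent:
\begin{itemize}
\item[(a)] $m$ divides $\chi_c(U,\cF_\rho)$ for every $G$-torsor over every
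variety $U$;
\item[(b)] $m$ divides $\dim\rho$ and $\Sw(\rho\circ\varphi)$ for every
$\varphi\colon\Gamma\to G$;
\item[(c)] $m$ divides $\langle\gamma,\rho\rangle$ for every basic character
$\gamma$.
\end{itemize}
\end{Corollary}

\begin{proof}
The Lefschetz characters of torsors lie in $I(G)$ by \cite{DL} and include $r_G$
and the $-\sw_\varphi$. By Theorem \ref{t.swan} and Proposition \ref{p.gen},
each condition therefore says that $m$ divides $\langle\theta,\rho\rangle$ for
all $\theta\in I(G)$.
\end{proof}

\section{Free actions}\label{s.3}
Theorem \ref{t.swan} writes an element of $I(G)$ as a signed sum of Lefschetz
characters of curves. Here we assemble these curves into one connected surface.

\begin{Theorem}\label{t.free}
For a virtual character $\theta$ of $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $\theta=L_X$ for a variety $X$ with a free action of $G$;
\item[(b)] $\theta\in I(G)$;
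\item[(c)] $\theta=L_X$ for a connected $G$-torsor $X$ over a dense open subset
of $\A^2$.
\end{itemize}
\end{Theorem}

To obtain connected covers we use Harbater's patching method \cite{Har87}, in
its rigid analytic form \cite{Liu}.

\begin{Lemma}\label{l.patch}
Assume that $k$ is complete for a nontrivial non-Archimedean absolute value.
Let $\varphi_1,\dots,\varphi_m\colon\Gamma\to G$ be continuous homomorphisms
whose images generate $G$. There exist a dense open subset $C\subset\PP^1$,
distinct points $x_1,\dots,x_m\in\PP^1-C$, and a connected $G$-torsor $Y\to C$,
tame outside these points, such that $\sw_{x_i}=\sw_{\varphi_i}$ for all $i$.
\end{Lemma}

\begin{proof}
Let $Y_i\to\PP^1$ be the normalization of $\PP^1$ in the Katz-Gabber torsor of
$\varphi_i$. Choose a point $y_i\in Y_i$ above $1$ such that the stabilizer
$G_i$ of its connected component contains $\varphi_i(\Gamma)$. The
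analytification of $Y_i$ has a section through $y_i$ over a small closed disc
around $1$.

Choose pairwise disjoint closed discs $D_i=\{|x-c_i|\le1\}$, and put
$V_i=\PP^1-\{|x-c_i|<1\}$. After composing $Y_i\to\PP^1$ with an automorphism of
$\PP^1$, we may assume that the section is defined over $V_i$. It gives an
equivariant isomorphism $Y_i|_{V_i}\simeq G\times V_i$. The affinoid
$V=\bigcap_iV_i$ is connected, and $V,D_1,\dots,D_m$ form an admissible covering
of $\PP^1$. Glue $Y_i|_{D_i}$ to $G\times V$ over the circle $D_i\cap V$ for each
$i$. By rigid GAGA, the result is the analytification of a finite cover
$\bar Y\to\PP^1$ with an action of $G$. It is a torsor away from the branch
points of the $Y_i$, and its completed local rings over these points are those
of the $Y_i$. Thus it has the required ramification.

It remains to show that $\bar Y$ is connected. An idempotent function
$\epsilon$ on $\bar Y$ has a constant value $\epsilon(g)$ on $\{g\}\times V$. Its
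restriction to $Y_i|_{D_i}$ extends to an idempotent on $Y_i$, with value
$\epsilon(g)$ on $\{g\}\times V_i$. Hence $\epsilon(gh)=\epsilon(g)$ for
$h\in G_i$. As the $G_i$ generate $G$, the value $\epsilon(g)$ is independent of
$g$. Every component of $Y_i$ meets $G\times V_i$, so $\epsilon$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.free}]
Clearly (c) implies (a), and (a) implies (b) by \cite[Theorem 3.2, Proposition
3.3]{DL}. Assume (b).

It suffices to prove (c) over some algebraically closed extension of $k$.
Indeed, a torsor over such an extension spreads out to a $G$-torsor
$\mathcal X\to\mathcal U$, with $\mathcal U$ open in $\A^2\times B$ for an
integral $k$-variety $B$. After shrinking $B$, the geometric fibers of
$f\colon\mathcal X\to B$ are nonempty and connected, and the sheaves
$R^if_!\Q_\ell$ are lisse. The Lefschetz character of the fibers is then
constant, and we take the fiber at a closed point. We may thus assume that $k$
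is as in Lemma \ref{l.patch}.

By Theorem \ref{t.swan}, we can write
\[\theta\equiv-\sum_{j\in J}n_j\sw_{\varphi_j}\pmod{\Z r_G},\qquad n_j\in\Z.\]
Every cyclic group of prime power order is a quotient of $\Gamma$. Adding terms
with $n_j=0$, we may therefore assume that $J$ is nonempty and that the images of
the $\varphi_j$ generate $G$. Let $N=|G|$, and choose integers $b_j\ge2$ such
that $m_j=n_j+Nb_j\geq1$. Apply Lemma \ref{l.patch} to the list in which each
$\varphi_j$ is repeated $m_j$ times. We obtain a connected torsor $Y\to C$, tame
outside a set $\Sigma$ of $\sum_jm_j$ points, with
\[L_Y\equiv-\sum_jm_j\sw_{\varphi_j}\pmod{\Z r_G}.\]

For $x\in\Sigma$, let $K_x$ be the completion of $k(C)$ at $x$, and let $A_x$ be
the \'etale $K_x$-algebra of degree $N$ with spectrum $Y\times_C\Spec K_x$. For
each $j$, pick $x_j\in\Sigma$ with $\sw_{x_j}=\sw_{\varphi_j}$. An \'etale algebra
over an infinite field is generated by one element. By weak approximation and
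Krasner's lemma, there is thus a monic separable polynomial $f_j\in k(C)[y]$ of
degree $N$ that splits over $K_{x_j}$ and satisfies $K_x[y]/(f_j)\simeq A_x$ for
all other $x\in\Sigma$. Consider the pullback of $Y$ to the smooth projective
model of the curve $f_j=0$. It has Swan character $\sw_{\varphi_j}$ at each of the
$N$ points above $x_j$. It has trivial local monodromy above the other points of
$\Sigma$, and it is tame elsewhere. The sum of its Swan characters is therefore
$N\sw_{\varphi_j}$.

Let
\[f=\prod_{j\in J}\prod_{i=1}^{b_j}f_j(y-c_{ij}),\]
where the constants $c_{ij}\in k$ are chosen so that the factors are pairwise
coprime. Shrinking $C$ changes $L_Y$ only by a multiple of $r_G$. So we may
assume that $C\subset\A^1$, and that $f$ defines a closed curve
$D\subset C\times\A^1$, finite \'etale over $C$ of degree $d\ge2$. Let
$U=(C\times\A^1)-D$ and $X=Y\times_CU$. Then $X$ is a dense open subset of
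$Y\times\A^1$, hence connected. By \eqref{e.GOS},
\[L_X=L_Y-L_{Y\times_CD}\equiv-\sum_j(m_j-Nb_j)\sw_{\varphi_j}\equiv\theta
\pmod{\Z r_G}.\]
Removing from $U$ the fiber over a closed point of $C$ adds $(d-1)r_G$ to $L_X$.
Removing a closed point from $U$ subtracts $r_G$. Finitely many operations of the
first kind followed by finitely many of the second give $L_X=\theta$.
\end{proof}

\begin{Remark}\label{r.curves}
If $G$ acts freely on a variety $X$ of dimension $\le1$, then $L_X(g)\ge0$ for
$g\ne1$, by \eqref{e.GOS} and additivity. For $G=\Z/p$, the element
$-1\in I(G)$ therefore cannot be realized by a free action in dimension less
than $2$.
\end{Remark}

\section{Arbitrary actions}\label{s.4}
We pass to arbitrary actions by descending induction on stabilizers, as in the
description of the Burnside ring by congruences \cite[Chapter 1]{tomDieck}.

\begin{Definition}\label{d.B}
We let $B(G)$ denote the group of families $\theta=(\theta_H)$ of functions
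$\theta_H\colon N_G(H)\to\Z$, indexed by the subgroups $H\subset G$, such that
\begin{enumerate}
\item $\theta_H$ is inflated from a virtual character of $W_H=N_G(H)/H$;
\item $\theta_{xHx^{-1}}(xgx^{-1})=\theta_H(g)$ for $x\in G$ and $g\in N_G(H)$;
\item $\theta_H(g)=\theta_{H\langle s\rangle}(u)$ for $g\in N_G(H)$ with $p$-part
$u$ and prime-to-$p$ part $s$.
\end{enumerate}
For a $G$-variety $X$, we put $[X]=(L_{X^H})_H$.
\end{Definition}

We have $[X]\in B(G)$, by the results of Deligne and Lusztig applied to the
action of $N_G(H)$ on $X^H$.

\begin{Theorem}\label{t.all}
Every element of $B(G)$ is of the form $[X]$. Moreover, $X$ can be chosen of any
one of the following kinds:
\begin{itemize}
\item[(a)] smooth and affine, with components of dimension $\le2$;
\item[(b)] smooth and projective, with components of dimension $\le2$;
\item[(c)] a dense $G$-stable open subset of a linear representation of $G$.
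\end{itemize}
\end{Theorem}

\begin{proof}
Let $B'\subset B(G)$ be the subgroup generated by the classes of finite $G$-sets
and of smooth affine $G$-curves. We first show that every $\theta\in B(G)$
belongs to $B'$. We use induction on the cardinality of the set $\cH(\theta)$ of
subgroups of $G$ contained in some $H$ with $\theta_H\ne0$.

Assume $\theta\neq0$ and let $H$ be maximal in $\cH(\theta)$. If the image of
$g\in N_G(H)$ in $W_H$ is not a $p$-element, then the prime-to-$p$ part of $g$
lies outside $H$, so that $\theta_H(g)=0$ by condition (3). Thus
$\theta_H\in I(W_H)$. By Theorem \ref{t.swan}, we have
$\theta_H=\sum_in_iL_{Y_i}$ with $n_i\in\Z$, where each $Y_i$ is either $W_H$ or
a Katz-Gabber torsor for $W_H$. Let $X_i=G\times^{N_G(H)}Y_i$. The stabilizers of
the closed points of $X_i$ are conjugate to $H$, and $X_i^H=Y_i$. Hence
$\theta'=\theta-\sum_in_i[X_i]$ satisfies $\cH(\theta')\subset\cH(\theta)$ and
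$H\notin\cH(\theta')$. This proves $B'=B(G)$.

Sums of classes are realized by disjoint unions. For (a), it remains to note that
$-[Z]=[Z\times(\A^1-\{0,1\})]$. For (b), note that the class of a smooth curve is
the class of its smooth compactification minus that of a finite $G$-set, and
that $-[Z]=[Z\sqcup(Z\times C)]$, where $C$ is a smooth projective curve of genus
$2$ with trivial action. For (c), use (a) to choose an affine $G$-variety $Z$
with $[Z]=-\theta$, and embed it equivariantly as a closed subvariety of a
representation $V$. Since $[V\times\Gm]=0$, the open subset
$(V\times\Gm)-(Z\times\{1\})$ of $V\oplus k$ has class $\theta$.
\end{proof}

\begin{Remark}
In (b), one cannot require $X$ to be equidimensional. Let $p=2$, let $G=Q_8$, and
let $X$ be smooth and projective of pure dimension $n$. The Poincar\'e pairing on
$H^n$ is symmetric for $n$ even and alternating for $n$ odd. Since $\kappa$ is
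symplectic, Poincar\'e duality shows that $\langle L_X,\kappa\rangle$ is even in
the first case, and that $\langle L_X,1\rangle$ is even in the second. Hence
$L_X\neq1+\kappa$.
\end{Remark}

\begin{Corollary}\label{c.gen}
The Lefschetz characters of $G$-varieties form the group generated by the
permutation characters and by the characters $\Ind_A^G(\gamma\circ\pi)$, where
$A\subset G$ is a subgroup, $\pi\colon A\to H$ is a surjective homomorphism, and
\begin{itemize}
\item[(a)] $H=Q_8$ and $\gamma=\kappa$, if $p=2$;
\item[(b)] $H$ is as in Construction \ref{c.beta}, with $1<e<|T|$, and
$\gamma=\beta_H$, if $p$ is odd.
\end{itemize}
\end{Corollary}

\begin{proof}
The Lefschetz characters form a group, which is stable under induction and
inflation. It contains the listed characters by Theorem \ref{t.free}. Conversely,
stratifying $X$ by the conjugacy class of the stabilizer writes $L_X$ as a sum of
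characters $\Ind_{N_G(K)}^G\Inf\theta_K$ with $\theta_K\in I(W_K)$. Apply
Proposition \ref{p.gen} to each $\theta_K$. It remains to observe that $\beta_H$
is a virtual permutation character when $e=1$ or $e=|T|$. In the second case it
equals $\Ind_T^H1-1$.
\end{proof}

\begin{Corollary}
The following are equivalent:
\begin{itemize}
\item[(a)] for every action of a subgroup of $G$ on a $k$-variety, the Lefschetz
character is a virtual permutation character;
\item[(b)] no group $H$ as in Corollary \ref{c.gen} is a subquotient of $G$.
\end{itemize}
\end{Corollary}

\begin{proof}
By Corollary \ref{c.gen}, (b) implies (a). Conversely, let $\pi\colon A\to H$ and
$\gamma$ be as in that corollary. If the Lefschetz character $\gamma\circ\pi$
were a virtual permutation character of $A$, then taking invariants under the
kernel of $\pi$ would show that $\gamma$ is a virtual permutation character of
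$H$. In the quaternion case put $\rho=\kappa$. In the metacyclic case let
$T_0\ne1$ be the kernel of the action of $T$ on $Q$, and let $\rho$ be induced
from a faithful linear character of $Q\times T_0$. In both cases $\dim\rho>1$ and
$\langle\gamma,\rho\rangle=1$. Every subgroup of $H$ of prime order is central or
contained in $Q$, and has no nonzero invariants in $\rho$. So the multiplicity of
$\rho$ in any permutation character is divisible by $\dim\rho$, a contradiction.
\end{proof}

For a general study of the rational-valued characters that are not virtual
permutation characters, see \cite{BD}.

\section{\'Etale covers of affine spaces}\label{s.5}
In this last section, we combine the induction theorem with the known covers of
the affine line. We first observe that a single branch point accounts for all the
Swan characters of its inertia group.

\begin{Lemma}\label{l.versal}
Let $Y\to\A^1$ be a connected $G$-torsor and let $H$ be an inertia group at
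$\infty$. For every $\theta\in\Ind_H^GI(H)$, there exist an affine variety $Z$
and a morphism $f\colon Z\to\A^1$ such that $L_{f^*Y}=\theta$.
\end{Lemma}

\begin{proof}
The characters $L_{f^*Y}$ with $Z$ affine form a group, as one sees by taking
disjoint unions and products with $\A^1-\{0,1\}$. This group contains $r_G$. By
Theorem \ref{t.swan} applied to $H$, it suffices to show that it contains
$\sw_\varphi$ for every $\varphi\colon\Gamma\to H\subset G$.

Let $K=k((z))$ and let $E\to\Spec K$ be the $H$-torsor defined by $\varphi$. Let
$\bar Y$ be the smooth compactification of $Y$ and let $y\in\bar Y$ be a point
above $\infty$ fixed by $H$. The twist $Y'=(\bar Y\times_kE)/H$ is a smooth
$K$-curve, finite over $\PP^1_K$. Its $K$-points are the $H$-equivariant
$k$-morphisms $E\to\bar Y$. In particular, $y$ defines a $K$-point of $Y'$ above
$\infty$. By the implicit function theorem, this point is not isolated in
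$Y'(K)$. Hence $Y'$ has a $K$-point above some $a\in K=\A^1(K)$ of negative
valuation. The $G$-torsor $a^*Y$ is then induced by $E$, so its Swan character is
$\sw_\varphi$.

The substitution $x\mapsto a$ makes $K$ a finite extension of $k((1/x))$. Let
$K'$ be the maximal separable subextension. Then $K'=K^{p^i}$ for some $i$, so the
identification of the absolute Galois groups of $K$ and $K'$ respects the
ramification filtrations. Thus the pullback of $Y$ to $K'$ also has Swan
character $\sw_\varphi$. By Krasner's lemma, there is a finite separable extension
$M$ of $k(x)$ with $M\otimes_{k(x)}k((1/x))\simeq K'$. Let $f\colon Z\to\A^1$ be
the normalization of $\A^1$ in $M$. The curve $Z$ has a single point at infinity,
and \eqref{e.GOS} gives $L_{f^*Y}=\chi_c(Z)r_G-\sw_\varphi$.
\end{proof}

\begin{Proposition}\label{p.affine}
Let $Y$ and $H$ be as in Lemma \ref{l.versal}, and let $\theta\in\Ind_H^GI(H)$
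satisfy $\langle\theta,1\rangle=1$. There exist an integer $n$ and a polynomial
map $F\colon\A^n\to\A^1$ such that $F^*Y$ is connected and $L_{F^*Y}=\theta$.
\end{Proposition}

\begin{proof}
Choose $f\colon Z\to\A^1$ as in Lemma \ref{l.versal}. Then
$\chi_c(Z)=\langle\theta,1\rangle=1$. Embed $Z$ as a proper closed subset of
$\A^m$, defined by polynomials $h_1,\dots,h_s$, and extend $f$ to $\A^m$. We use
the familiar device of adding one linear variable for each equation, and put
\[F\colon\A^m\times\A^s\to\A^1,\qquad F(v,w)=f(v)+\sum_{j=1}^sw_jh_j(v).\]
The part of $F^*Y$ lying over $Z\subset\A^m$ is $f^*Y\times\A^s$. The complement
of $Z$ is the disjoint union of the subvarieties
$Z_j=\{h_1=\dots=h_{j-1}=0,\ h_j\ne0\}$. Over $Z_j$ we can replace the coordinate
$w_j$ by $F$, so the part of $F^*Y$ lying over $Z_j$ is equivariantly isomorphic
to $Z_j\times\A^{s-1}\times Y$. Therefore
\[L_{F^*Y}=\theta+\chi_c(\A^m-Z)\,L_Y=\theta.\]
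Finally, the torsor $F^*Y$ is connected, because its restriction to
$\{v\}\times\A^s$ is connected for $v\notin Z$.
\end{proof}

\begin{Theorem}\label{t.affine}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $\theta$ be a virtual character of
$G$. Consider the following conditions:
\begin{itemize}
\item[(a)] $G$ is a quasi-$p$-group, $\theta\in\Ind_P^GI(P)$, and
$\langle\theta,1\rangle=1$;
\item[(b)] $\theta=L_X$ for a connected $G$-torsor $X$ over some affine space;
\item[(c)] $G$ is a quasi-$p$-group, $\theta\in I(G)$, and
$\langle\theta,1\rangle=1$.
\end{itemize}
Then (a) implies (b), and (b) implies (c). If $p=2$, or if $G$ is a $p$-group,
the three conditions are equivalent.
\end{Theorem}

\begin{proof}
By Raynaud's theorem \cite{Raynaud} and Harbater's theorem on enlarging wild
inertia groups \cite[Theorem 2]{Har93}, every quasi-$p$-group is the group of a
connected torsor over $\A^1$ whose inertia groups at $\infty$ are the Sylow
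$p$-subgroups (see \cite[Section 4]{HOPS}). Thus (a) implies (b) by Proposition
\ref{p.affine}. An affine space has Euler characteristic $1$ and has no nontrivial
connected Galois \'etale cover of degree prime to $p$. Together with Theorem
\ref{t.free}, this shows that (b) implies (c). If $p=2$, then $I(G)$ is generated
by the basic characters of types (a) and (b) by Proposition \ref{p.gen}, so that
$I(G)=\Ind_P^GI(P)$. The same equality is trivial for $G=P$.
\end{proof}

\begin{Remark}\label{r.odd}
For odd $p$, we do not know whether (c) implies (b) in general. By Propositions
\ref{p.gen} and \ref{p.affine}, it does whenever there is a connected $G$-torsor
over $\A^1$ whose inertia group contains a conjugate of every subgroup occurring
in Definition \ref{d.basic}. This applies to $G=\mathrm{SL}_2(\F_q)$ for $q$ a
power of $p$. Indeed, the Drinfeld curve $xy^q-x^qy=1$ is a connected $G$-torsor
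over $\A^1$ whose inertia groups are the Borel subgroups, and the normalizer of a
nontrivial $p$-subgroup of $G$ lies in a Borel subgroup. Which inertia groups
occur for general $G$ is the subject of Abhyankar's inertia conjecture
\cite[Section 4]{HOPS}.
\end{Remark}

\end{document}
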